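\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\strip}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\pow}[1]{^{\langle #1\rangle}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\ent}[1]{D(#1 \,\|\, \sigma)}

\begin{document}

\title[Sobolev--Bregman forms and Gross's theorem]{Sobolev--Bregman forms and Gross's theorem for quantum Markov semigroups}
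\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Sobolev--Bregman form $\E_p$ of an arbitrary quantum Markov semigroup with a faithful normal invariant state. In the KMS-symmetric case we identify its domain, and we prove the Stroock--Varopoulos inequality with the optimal constant $\sin(\pi/p)$. We also show that, with or without symmetry, the logarithmic Sobolev inequality is equivalent to hypercontractivity and implies exponential decay of relative entropy. This removes the $L_p$-regularity hypothesis of Olkiewicz and Zegarliński. The conjecture of Kastoryano and Temme that this hypothesis always holds is false, but it becomes true when the constants are multiplied by $\pi/4$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $T_t$ be a symmetric Markovian semigroup with Dirichlet form $\E$, and let $p \in (1,\infty)$. Much of the $L^p$ theory of $T_t$ rests on one estimate for the \emph{Sobolev--Bregman form} $\E_p(u) = -\frac1p \frac{d}{dt}\big|_{t=0} \norm{T_t u}_p^p$. This is the \emph{Stroock--Varopoulos inequality}
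\begin{align}
\label{eq:strong}
 \E_p(u) \ge \frac{4(p-1)}{p^2}\, \E(u^{p/2}), \qquad u \ge 0 ;
\end{align}
see~\cite{cks,s,v}. Without symmetry one still has
\begin{align}
\label{eq:weak}
 \E_p(u) \ge \frac{2}{p^*}\, \E(u^{p/2}), \qquad u \ge 0, \qquad \text{where } p^* = \max\{p, \tfrac{p}{p-1}\} ;
\end{align}
see~\cite{ds}. These bounds drive Gross's theorem~\cite{gross}, which turns a logarithmic Sobolev inequality into hypercontractivity. Gutowski and Kwaśnicki~\cite{gk} brought the comparison of $\E_p$ and $\E$ to its final form for regular Dirichlet forms. They showed that $u \in \D(\E_p)$ exactly when $\abs{u}^{p/2} \sign u \in \D(\E)$, and they found a Beurling--Deny formula for $\E_p$.

The classical proofs integrate an inequality between real numbers against the kernel of $T_t$. No such kernel is available when $T_t$ acts on a noncommutative algebra. When Olkiewicz and Zegarliński~\cite{oz} extended Gross's theorem to quantum Markov semigroups, they therefore assumed the comparison of $\E_p$ and $\E$ as a hypothesis, called \emph{$L_p$-regularity}. Kastoryano and Temme~\cite{kt} named~\eqref{eq:strong} and~\eqref{eq:weak} strong and weak $L_p$-regularity. They conjectured that every primitive semigroup on a matrix algebra is weakly regular, and that every reversible (that is, KMS-symmetric) one is strongly regular.

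Regularity was verified in~\cite{kt} for tracial states, Davies generators and projections. Bardet~\cite{bardet} and Beigi, Datta and Rouzé~\cite{bdr} covered all GNS-symmetric semigroups on matrix algebras. In all these cases the semigroup commutes with the modular group of the invariant state. General KMS-symmetric semigroups, which correspond to the noncommutative Dirichlet forms of~\cite{cipriani,gl}, need not do so. Neither, in general, do the quantum Gibbs samplers of~\cite{ckg}. To our knowledge, for such semigroups~\eqref{eq:strong} was not known with any universal positive constant.

This paper solves the problem on an arbitrary von Neumann algebra with a faithful normal state. The main observation, Lemma~\ref{lem:main}, is that the Sobolev--Bregman forms for different $p$ are values of a single holomorphic function with nonnegative real part. The Stroock--Varopoulos inequality then becomes Harnack's inequality in a strip. We also show that the extremal harmonic functions are approached by semigroups on matrix algebras, so that nothing is lost. We now fix the notation, leaving the details to Section~\ref{sec:pre}.

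\medskip

Let $\M$ be a von Neumann algebra, and let $L^p$ be its Haagerup spaces, with trace functional $\tr$ on $L^1$. A \emph{state} is a positive $\rho \in L^1$ with $\tr \rho = 1$. We fix a faithful state $\sigma$, and $\ent{\rho}$ denotes the relative entropy. If $\M$ is a matrix algebra, then $L^p$ is the Schatten class, $\sigma$ is an invertible density matrix, and $\ent\rho = \tr \rho(\log \rho - \log \sigma)$. All our results are of interest already in this case.

A \emph{quantum Markov semigroup} is a weak* continuous semigroup of normal, unital, completely positive maps $T_t$ on $\M$ such that $\tr(\sigma T_t a) = \tr(\sigma a)$. It acts on $L^p$ by
\begin{align}
\label{eq:ext}
 T_t\bigl(\sigma^{1/(2p)} a \sigma^{1/(2p)}\bigr) = \sigma^{1/(2p)} (T_t a) \sigma^{1/(2p)}, \qquad a \in \M ,
\end{align}
and $T_{t*}$ denotes the predual semigroup, which describes the evolution of states. We call $T_t$ \emph{symmetric} if it is KMS-symmetric, that is, self-adjoint on $L^2$.

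If $u = v\abs{u}$ is the polar decomposition of $u \in L^p$, we write $u\pow{\beta} = v \abs{u}^\beta$, and we define
\begin{align*}
 \E_p^{(t)}(u) = \frac1t \tr\bigl((u\pow{p-1})^* (u - T_t u)\bigr), \qquad \E_p(u) = \lim_{t \to 0^+} \E_p^{(t)}(u) .
\end{align*}
The domain $\D(\E_p)$ is the set of those $u \in L^p$ for which the limit exists in $\C$. For $u \in L^2$ we set
\begin{align*}
 \E(u) = \liminf_{t \to 0^+} \re \E_2^{(t)}(u) \in [0,\infty], \qquad \D(\E) = \{u \in L^2 : \E(u) < \infty\} .
\end{align*}
In the symmetric case $\E_2^{(t)}(u)$ increases as $t$ decreases to $0$, and $\E$ is the usual Dirichlet form.

\begin{theorem}[quantum Stroock--Varopoulos inequality]
\label{thm:main}
Let $T_t$ be a quantum Markov semigroup and $p \in (1,\infty)$. For all $u \in L^p$ and $t > 0$,
\begin{align}
\label{eq:general}
 \tan\frac{\pi}{2p^*} \, \re\E_2^{(t)}(u\pow{p/2}) \le \re \E_p^{(t)}(u) \le \cot\frac{\pi}{2p^*} \, \re\E_2^{(t)}(u\pow{p/2}) .
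\end{align}
If $T_t$ is symmetric, then
\begin{align*}
 \D(\E_p) = \{u \in L^p : u\pow{p/2} \in \D(\E)\} ,
\end{align*}
and every $u \in \D(\E_p)$ satisfies
\begin{align}
\label{eq:symmetric}
 \sin\frac{\pi}{p} \; \E(u\pow{p/2}) \le \re \E_p(u) \le \frac{1}{\sin(\pi/p)} \, \E(u\pow{p/2}) .
\end{align}
\end{theorem}

The proof also shows how $\E_p$ is determined by $\E$, see~\eqref{eq:continuation}. On matrix algebras it gives an explicit sum of squares of commutators, see~\eqref{eq:bd}, which plays the role of the Beurling--Deny formula.

The lower constants in~\eqref{eq:general} and~\eqref{eq:symmetric} are at least $\pi/4$ times those in~\eqref{eq:weak} and~\eqref{eq:strong}. This is enough to extend Gross's theorem. To state it, we regard $L^q$ as a subspace of $L^p$ for $q \ge p$, through the map
\begin{align}
\label{eq:embed}
 u \mapsto \sigma^{\eta} u \sigma^{\eta}, \qquad \eta = \tfrac12\bigl(\tfrac1p - \tfrac1q\bigr) .
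\end{align}
For $u$ in any of these spaces, $\norm{u}_{r,\sigma}$ is the norm of the corresponding element of $L^r$, or $\infty$ if there is none. Thus $\norm{a}_{r,\sigma} = \norm{\sigma^{1/(2r)} a \sigma^{1/(2r)}}_r$ for $a \in \M$.

\begin{theorem}[Gross's theorem for quantum Markov semigroups]
\label{thm:gross}
Let $T_t$ be a quantum Markov semigroup, $\alpha > 0$ and $\gamma \ge 0$. Put
\begin{align*}
 c(s) &= \sin \pi s, & \kappa &= \pi && \text{if $T_t$ is symmetric,} \\
 c(s) &= 2\min\{s, 1-s\}, & \kappa &= 2 && \text{otherwise.}
\end{align*}
The following conditions are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every state $\rho$ we have $\alpha (\ent\rho - \gamma) \le \E(\rho^{1/2})$.
\item Whenever $1 < p < q < \infty$ and $u \in L^p$, we have
\begin{align*}
 \norm{T_t u}_{q,\sigma} \le e^{\gamma(1/p - 1/q)} \norm{u}_p \qquad \text{if} \quad \alpha t \ge \int_{1/q}^{1/p} \frac{ds}{c(s)} .
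\end{align*}
\end{enumerate}
If they hold with $\gamma = 0$, then for every state $\rho$,
\begin{align}
\label{eq:decay}
 \ent{T_{t*}\rho} \le e^{-\kappa \alpha t} \ent\rho .
\end{align}
\end{theorem}

In the symmetric case the condition on $t$ reads
\begin{align*}
 e^{\pi\alpha t} \ge \frac{\tan(\pi/(2p))}{\tan(\pi/(2q))} , \qquad \text{in place of the classical} \qquad e^{4 \alpha t} \ge \frac{q-1}{p-1} ,
\end{align*}
and the classical value of $\kappa$ is $4$. In the nonsymmetric case Theorem~\ref{thm:gross} gives exactly what~\eqref{eq:weak} would give. The implication (ii)$\Rightarrow$(i) is the familiar one, see~\cite{oz,tpk}, and the new statements are (i)$\Rightarrow$(ii) and~\eqref{eq:decay}.

Our last result shows that the appearance of $\pi$ is not an artefact of the method. A semigroup on a matrix algebra is \emph{primitive} if $T_t a \to \tr(\sigma a)$ for all $a$ as $t \to \infty$.

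\begin{theorem}[optimality]
\label{thm:sharp}
Let $p \in (1,\infty)$, and consider only primitive quantum Markov semigroups on matrix algebras.
\begin{enumerate}[label=\textup{(\alph*)}]
\item None of the four constants in~\eqref{eq:general} and~\eqref{eq:symmetric} can be improved, even for positive definite $u$.
\item For every $c' > \sin(\pi/p)$ there are $\alpha > 0$ and a symmetric semigroup satisfying \textup{(i)} with $\gamma = 0$, such that $T_t$ is not a contraction from $L^p$ to $L^q$ when $\frac1q = \frac1p - c'\alpha t$ and $t > 0$ is small enough.
\item For symmetric semigroups, the constant $\kappa = \pi$ in~\eqref{eq:decay} cannot be increased.
\end{enumerate}
\end{theorem}

For $p \ne 2$ we have $\sin\frac\pi p < \frac{4(p-1)}{p^2}$ and $\tan \frac{\pi}{2p^*} < \frac{2}{p^*}$. Thus both parts of the Kastoryano--Temme conjecture fail for every $p \ne 2$. The strong part fails already for $4 \times 4$ matrices. Part~(b) concerns short times, and we make no claim about the best $q$ for a fixed $t > 0$.

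Several of our tools are borrowed. The holomorphic family in Lemma~\ref{lem:main} is the one from the Riesz--Thorin theorem, in Kosaki's noncommutative form~\cite{kosaki}. Interpolation in a strip has been used for entropy inequalities in~\cite{beigi,sbt}. Formulae expressing the Dirichlet form or the entropy production of KMS-symmetric generators through squares of commutators appear in~\cite{bcv,cr,vw}. The proof of Theorem~\ref{thm:gross} is a version of Gross's differential inequality, arranged so that no derivative in $p$ is needed along the flow.

Section~\ref{sec:est} contains two elementary lemmas. In Section~\ref{sec:pre} we collect the necessary facts about noncommutative $L^p$ spaces and prove the key lemma. Theorems~\ref{thm:main} and~\ref{thm:gross} are proved in Section~\ref{sec:proof}. Section~\ref{sec:example} deals with matrix algebras and contains the proof of Theorem~\ref{thm:sharp}.

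\section{Elementary estimates}
\label{sec:est}

Let $\strip = \{z \in \C : 0 < \re z < 1\}$. For $s \in (0,1)$ and $y \in \R$, denote
\begin{align*}
 P_s(y) = \frac{\sin \pi s}{2(\cosh \pi y - \cos \pi s)}, \qquad Q_s(y) = P_s(y) + P_{1-s}(y) = \frac{\sin \pi s \, \cosh \pi y}{\cosh^2 \pi y - \cos^2 \pi s} .
\end{align*}
A bounded harmonic function $h$ on $\strip$ has boundary values $h_0(y) = h(iy)$ and $h_1(y) = h(1 + iy)$ for almost all $y$, and
\begin{align}
\label{eq:poisson}
 h(s) = \int_\R h_0(y) P_s(y) dy + \int_\R h_1(y) P_{1-s}(y) dy .
\end{align}
Taking $h(s + iy) = e^{i\lambda y}\sinh \lambda s$, we obtain
\begin{align}
\label{eq:fourier}
 \int_\R e^{i \lambda y} P_{1-s}(y) dy = \frac{\sinh \lambda s}{\sinh \lambda}, \qquad \lambda \in \R \setminus \{0\} .
\end{align}

\begin{lemma}
\label{lem:harnack}
Let $h$ be a bounded, nonnegative harmonic function on $\strip$, let $s \in (0,1)$ and $s_* = \min\{s, 1-s\}$.
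\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $\tan(\frac{\pi s_*}{2})\, h(\frac12) \le h(s) \le \cot(\frac{\pi s_*}{2})\, h(\frac12)$.
\item If $h(1 - \bar z) = h(z)$, then $\sin(\pi s)\, h(\frac12) \le h(s) \le h(\frac12)/\sin(\pi s)$.
\item There is a measure $\nu_s$ on $\R$ of mass $2s_*$, which does not depend on $h$, such that $h(s) \ge \int h(\frac12 + iy) \nu_s(dy)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ratios $P_s/P_{1/2}$ and $P_{1-s}/P_{1/2}$ lie between
\begin{align*}
 \frac{\sin \pi s}{1 + \abs{\cos \pi s}} = \tan\frac{\pi s_*}{2} \qquad \text{and} \qquad \frac{\sin \pi s}{1 - \abs{\cos \pi s}} = \cot\frac{\pi s_*}{2} ,
\end{align*}
so~(a) follows from~\eqref{eq:poisson}. In case~(b) we have $h_0 = h_1$, so that $h(s) = \int h_0 Q_s$, and
\begin{align*}
 \frac{Q_s(y)}{Q_{1/2}(y)} = \frac{\sin \pi s}{1 - \cos^2 \pi s / \cosh^2 \pi y}
\end{align*}
lies between $\sin \pi s$ and $1/\sin \pi s$. For~(c), we may assume that $s < \frac12$. Apply the Poisson formula in the strip $0 < \re z < \frac12$ and drop the contribution of the line $\re z = 0$. The mass of the remaining part of the harmonic measure is $2s$, as the function $2 \re z$ shows.
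\end{proof}

The next lemma integrates a transport inequality without any smoothness in the space variable.

\begin{lemma}
\label{lem:transport}
Let $g$ be positive and continuous on $[a,b]$. Suppose that $F : [0,\infty) \times [a,b] \to \R$ is differentiable in the first variable, $F(0,\cdot)$ is bounded above, $F(t,b) \le 0$ for all $t$, and
\begin{align*}
 \partial_t F(t,s) \le g(s)\, \frac{F(t,r) - F(t,s)}{r - s} \qquad \text{for } a \le s < r \le b .
\end{align*}
Then $F(t,a) \le 0$ for all $t \ge t_0 = \int_a^b ds/g(s)$.
\end{lemma}

\begin{proof}
Choose $C > 0$ with $F(0,\cdot) \le C$, and fix $\beta > 0$. Let $s_k = b - k(b-a)/n$ and $\lambda_k = n g(s_k)/(b-a)$, with $n$ so large that all $\lambda_k$ exceed $\beta$. Define
\begin{align*}
 F_k(t) = F(t,s_k), \qquad B_k(t) = C e^{-\beta t} \prod_{j=1}^k (1 - \beta/\lambda_j)^{-1} .
\end{align*}
For $k \ge 1$ we have $F_k' \le \lambda_k (F_{k-1} - F_k)$, $B_k' = \lambda_k(B_{k-1} - B_k)$ and $F_k(0) \le B_k(0)$. Since $F_0 \le B_0$, Gronwall's lemma and induction give $F_k \le B_k$ for all $k$. Taking $k = n \to \infty$, we get $F(t,a) \le C e^{-\beta(t - t_0)}$. For $t > t_0$ we let $\beta \to \infty$, and the case $t = t_0$ follows by continuity.
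\end{proof}

\section{Quantum Dirichlet forms and their Sobolev--Bregman forms}
\label{sec:pre}

Haagerup's space $L^p$ consists of the measurable operators $u$ affiliated with the modular crossed product of $\M$ on which the dual action is given by $\vartheta_r(u) = e^{-r/p} u$. We have $L^\infty = \M$ and $L^1 \cong \M_*$, and Hölder's inequality and duality hold as usual; see~\cite{terp}. The unitaries $\sigma^{iy}$ belong to the crossed product, and $\vartheta_r(\sigma^{iy}) = e^{-iry}\sigma^{iy}$. Conjugation by $\sigma^{iy}$ implements the modular group. It preserves every $L^p$, the norms, $\tr$ and $\ent{\cdot}$.

We use the following known facts. For matrix algebras they are elementary or classical.

\begin{enumerate}[label=(F\arabic*)]
\item\label{f:cont} The norm topology of $L^p$ is the topology of convergence in measure~\cite{terp}. If $f$ is continuous on $[0,\infty)$, then $\rho \mapsto f(\rho)$ is continuous in measure on positive operators~\cite{tikhonov}. If $v_n \to v$ strongly in a ball of $\M$ and $p < \infty$, then $v_n u \to vu$ in $L^p$~\cite[Lemma~2.3]{junge}. For $1 < p < \infty$, the space $L^p$ is reflexive, and $\frac1p\norm{u}_p^p$ is differentiable with derivative $w \mapsto \re\tr((u\pow{p-1})^* w)$~\cite{kosaki}.

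\item\label{f:scale} The map~\eqref{eq:embed} is an injective contraction. It preserves and reflects positivity, also for matrices over $L^q$, and for $p < \infty$ it maps the positive cone of $L^q$ onto a dense subset of the positive cone of $L^p$. With these embeddings the spaces $L^p$ form a complex interpolation scale~\cite{kosaki}. In particular, $s \mapsto \log\norm{u}_{1/s,\sigma}$ is convex.

\item\label{f:semigroup} For $1 \le p < \infty$, formula~\eqref{eq:ext} defines a strongly continuous semigroup of completely positive contractions on $L^p$, compatible with~\eqref{eq:embed}. The adjoints of $T_t$ on $L^2$ come from another quantum Markov semigroup, whose action on $L^1$ is $T_{t*}$. See~\cite{gl,hjx}.

\item\label{f:cocycle} If $\rho \in L^1$ is positive, faithful and $\rho \le C\sigma$, then $\rho^z = k(z)\sigma^z$ for $0 < \re z < \frac12$, where $k$ is a holomorphic $\M$-valued function. It is the continuation of the Connes cocycle~\cite[Theorem~VIII.3.17]{takesaki}.

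\item\label{f:entropy} The function $\rho \mapsto \ent\rho$ is lower semicontinuous on states. For a state $\rho$ and $\eta \in (0,1)$,
\begin{align}
\label{eq:petz}
 \tr(\rho^{1-\eta}\sigma^\eta) \ge e^{-\eta \ent\rho}, \qquad \lim_{\eta \to 0^+} \frac1\eta \log \tr(\rho^{1-\eta}\sigma^\eta) = -\ent\rho ;
\end{align}
see~\cite{hiai}. For $q \in (1,\infty)$, the sandwiched Rényi divergence dominates the relative entropy~\cite{jencova}:
\begin{align}
\label{eq:renyi}
 (1 - \tfrac1q) \ent\rho \le \log\norm{\rho}_{q,\sigma} .
\end{align}
Finally, for $0 < s < r \le 1$, the Araki--Lieb--Thirring inequality~\cite{kosaki2} gives
\begin{align}
\label{eq:alt}
 \norm{\sigma^{(r-s)/2}\rho^s\sigma^{(r-s)/2}}_{1/r} \le \bigl(\tr(\rho^{s/r}\sigma^{1 - s/r})\bigr)^r .
\end{align}
\end{enumerate}

We need two auxiliary results. The first is a standard argument with $2 \times 2$ matrices; compare~\cite{audenaert}.

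\begin{lemma}
\label{lem:kato}
If $\Psi : L^p \to L^q$ is completely positive, $u \in L^p$ and $w \in L^{q/(q-1)}$, then
\begin{align*}
 2\re\tr(w^* \Psi u) \le \tr(\abs{w}\,\Psi\abs{u}) + \tr(\abs{w^*}\,\Psi\abs{u^*}) .
\end{align*}
\end{lemma}

\begin{proof}
The matrices $\left(\begin{smallmatrix} \abs{u^*} & u \\ u^* & \abs{u}\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix} \abs{w^*} & -w \\ -w^* & \abs{w}\end{smallmatrix}\right)$ are positive. Apply $\Psi$ to the entries of the first, multiply by the second, and take the trace, which is nonnegative.
\end{proof}

\begin{lemma}
\label{lem:tangent}
If $\rho$ is a state, $s \in (0,1)$, $r \in (0,1]$ and $r \ne s$, then
\begin{align*}
 \log\norm{\rho^s}_{1/r,\sigma} \ge (s - r)\ent\rho .
\end{align*}
\end{lemma}

\begin{proof}
Denote the left-hand side by $N(r)$. Suppose that $r > s$ and let $\eta = (r-s)/2$. By the Hölder and Cauchy--Schwarz inequalities,
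\begin{align*}
 \norm{\sigma^\eta\rho^s\sigma^\eta}_{1/r} \ge \tr(\rho^{1-r}\sigma^\eta\rho^s\sigma^\eta) = \norm{\rho^{(1-r)/2}\sigma^\eta\rho^{s/2}}_2^2 \ge \bigl(\tr(\rho^{1-\eta}\sigma^\eta)\bigr)^2 ,
\end{align*}
and we use~\eqref{eq:petz}. Now suppose that $r < s$. Since $N$ is convex and $N(s) = 0$, for $r' \in (s,1]$ and $\eta = 1 - s/r'$ we have, by~\eqref{eq:alt},
\begin{align*}
 \frac{N(r)}{s - r} \ge -\frac{N(r')}{r' - s} \ge -\frac1\eta \log\tr(\rho^{1-\eta}\sigma^\eta) .
\end{align*}
As $r' \to s$, the right-hand side tends to $\ent\rho$.
\end{proof}

We come to the key construction. Let $u \in L^p$, $1 < p < \infty$, and write its polar decomposition as $u = v\rho^{1/p}$, where $\rho = \abs{u}^p$. For $z = s + iy \in \strip$, define
\begin{align}
\label{eq:family}
 u_z = \sigma^{-iy/2}\, v \rho^z\, \sigma^{-iy/2} .
\end{align}
Then $\vartheta_r(u_z) = e^{-rs}u_z$, so $u_z \in L^{1/s}$. Clearly $u_{1/p} = u$ and $u_{1/2} = u\pow{p/2}$. The polar decomposition of $u_z$ is
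\begin{align}
\label{eq:polar}
 u_z = \bigl(\sigma^{-iy/2} v\rho^{iy}\sigma^{-iy/2}\bigr)\, \rho_y^s, \qquad \text{where } \rho_y = \sigma^{iy/2}\rho\,\sigma^{-iy/2} ,
\end{align}
and $\rho^{iy}$ is taken on the support of $\rho$. It follows that $\norm{u_z}_{1/s} = (\tr\rho)^s$ and $u_z\pow{1/s - 1} = u_{1 - \bar z}$.

\begin{lemma}
\label{lem:main}
For every $t > 0$, the function
\begin{align*}
 \Phi_t(z) = \E_{1/s}^{(t)}(u_z), \qquad z = s + iy \in \strip ,
\end{align*}
is bounded and holomorphic, and $\re\Phi_t \ge 0$. If $T_t$ is symmetric, then $\Phi_t(1 - \bar z) = \overline{\Phi_t(z)}$.
\end{lemma}

\begin{proof}
We have $t\Phi_t(z) = \tr\rho - H(z)$, where
\begin{align*}
 H(z) = \tr(u_{1-\bar z}^*\, T_t u_z) .
\end{align*}
Let us define $u_z$ and $H$ by the same formulae for an arbitrary contraction $v \in \M$ and an arbitrary positive $\rho \in L^1$. Then $\norm{u_z}_{1/s} \le (\tr\rho)^s$. Since $T_t$ is a contraction on $L^{1/s}$, we obtain $\abs{H(z)} \le \tr\rho$. In particular, $\Phi_t$ is bounded and $\re\Phi_t \ge 0$.

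To prove that $H$ is holomorphic, suppose first that $\rho$ is as in~\ref{f:cocycle} and that $v$ is an entire element for the modular group. Then $\rho^{z} = \sigma^{z/2}k(\bar z/2)^* k(z/2)\sigma^{z/2}$ for $z \in \strip$, and hence
\begin{align*}
 u_z = \sigma^{s/2}a(z)\sigma^{s/2}, \qquad \text{where } a(z) = (\sigma^{-z/2}v\sigma^{z/2})\, k(\bar z/2)^* k(z/2) .
\end{align*}
The function $a : \strip \to \M$ is holomorphic. By~\eqref{eq:ext},
\begin{align*}
 H(z) = \tr\bigl(\sigma^{1/2}a(1 - \bar z)^*\sigma^{1/2}\, T_t a(z)\bigr) ,
\end{align*}
which is holomorphic too.

By~\ref{f:scale}, every positive $\rho \in L^1$ is a limit of operators of the form $\sigma^{1/2}b\sigma^{1/2}$ with $b \in \M$ positive and invertible, and these satisfy the assumptions of~\ref{f:cocycle}. Every contraction $v$ is a strong limit of entire contractions, namely of its Gaussian averages over the modular group. By~\ref{f:cont}, for fixed $z$ the element $u_z \in L^{1/s}$ converges under each of these approximations. Passing to the limit first in $\rho$ and then in $v$, and recalling that a bounded pointwise limit of holomorphic functions is holomorphic, we obtain the claim in general.

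If $T_t$ is symmetric, then $\Phi_t(\frac12 + iy) = \E_2^{(t)}(u_{1/2 + iy})$ is real, and the last assertion follows from the reflection principle.
\end{proof}

\section{Proofs of the main results}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\Phi_t(\frac1p) = \E_p^{(t)}(u)$ and $\Phi_t(\frac12) = \E_2^{(t)}(u\pow{p/2})$. Thus~\eqref{eq:general} is Lemma~\ref{lem:harnack}(a) for $h = \re\Phi_t$. If $T_t$ is symmetric, Lemma~\ref{lem:harnack}(b) gives
\begin{align}
\label{eq:approx}
 \sin\frac\pi p\; \E_2^{(t)}(u\pow{p/2}) \le \re\E_p^{(t)}(u) \le \frac{1}{\sin(\pi/p)}\,\E_2^{(t)}(u\pow{p/2}) .
\end{align}
Therefore, if $u \in \D(\E_p)$, then $u\pow{p/2} \in \D(\E)$ and~\eqref{eq:symmetric} holds.

Conversely, suppose that $u\pow{p/2} \in \D(\E)$. The functions $\Phi_t$ have nonnegative real parts, and they are uniformly bounded at $z = \frac12$. By Carathéodory's inequality, they are uniformly bounded on compact subsets of $\strip$. For every $y \in \R$, the number $\Phi_t(\frac12 + iy) = \E_2^{(t)}(u_{1/2 + iy})$ is monotone in $t$, and so it has a finite limit as $t \to 0^+$. By Vitali's theorem, $\Phi_t$ converges throughout $\strip$ to a holomorphic function $\Phi$. In particular $u \in \D(\E_p)$, and
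\begin{align}
\label{eq:continuation}
 \E_p(u) = \Phi(\tfrac1p), \qquad \text{where } \Phi(\tfrac12 + iy) = \E(u_{1/2 + iy}) \text{ for } y \in \R .
\end{align}
This completes the proof.
\end{proof}

This argument uses only that $T_t$ is a contraction on every $L^p$ and is self-adjoint on $L^2$. On a $\sigma$-finite measure space it applies with $u_z = \abs{u}^{pz}\sign u$, holomorphy being obvious for simple functions. It then gives a short proof of the description of $\D(\E_p)$ in~\cite{gk}, with no regularity assumption on the form.

We split the proof of Theorem~\ref{thm:gross} into three parts.

\begin{proof}[Proof of Theorem~\ref{thm:gross}, part I]
We show that (i) implies (ii).

\emph{Step 1.} We claim that for every state $\rho$ and every $s \in (0,1)$,
\begin{align}
\label{eq:plsi}
 \liminf_{t \to 0^+} \E_{1/s}^{(t)}(\rho^s) \ge \alpha c(s)(\ent\rho - \gamma) .
\end{align}
In the symmetric case this follows from~\eqref{eq:approx}. In general, consider the family~\eqref{eq:family} for $u = \rho^s$. By~\eqref{eq:polar}, $\abs{u_{1/2+iy}} = \rho_y^{1/2}$, and similarly $\abs{u_{1/2+iy}^*} = \rho_{-y}^{1/2}$. Lemma~\ref{lem:kato} yields
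\begin{align*}
 2\re\Phi_t(\tfrac12 + iy) \ge \E_2^{(t)}(\rho_y^{1/2}) + \E_2^{(t)}(\rho_{-y}^{1/2}) .
\end{align*}
Since $\ent{\rho_{\pm y}} = \ent\rho$, condition~(i) implies that
\begin{align*}
 \liminf_{t \to 0^+} \re\Phi_t(\tfrac12 + iy) \ge \alpha(\ent\rho - \gamma)
\end{align*}
for every $y$. Now~\eqref{eq:plsi} follows from Lemma~\ref{lem:harnack}(c) and Fatou's lemma.

\emph{Step 2.} Let $u \in L^q$ be positive and nonzero, and suppose that it lies in the domain of the generator of $T_t$ on $L^q$. For $t \ge 0$ and $s \in [\frac1q, \frac1p]$, set
\begin{align*}
 F(t,s) = \log\norm{T_t u}_{1/s,\sigma} - \log\norm{u}_{p,\sigma} + \gamma(s - \tfrac1p) .
\end{align*}
This is finite, because $\norm{T_t u}_{1,\sigma} = \norm{u}_{1,\sigma} > 0$. Moreover, $F(0,\cdot)$ is bounded above and $F(t,\frac1p) \le 0$.

Fix $t$ and $s$. The image of $T_t u$ in $L^{1/s}$ is a positive multiple of $\rho^s$ for some state $\rho$, and it lies in the domain of the generator on $L^{1/s}$. By~\ref{f:cont} and~\eqref{eq:plsi},
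\begin{align*}
 \partial_t F(t,s) = -\E_{1/s}(\rho^s) \le -\alpha c(s)(\ent\rho - \gamma) .
\end{align*}
On the other hand, for $r > s$ Lemma~\ref{lem:tangent} gives
\begin{align*}
 F(t,r) - F(t,s) \ge -(r - s)(\ent\rho - \gamma) .
\end{align*}
Hence Lemma~\ref{lem:transport} applies with $g = \alpha c$. For $t$ as in~(ii) we obtain $F(t,\frac1q) \le 0$, that is,
\begin{align*}
 \norm{T_t u}_{q} \le C\norm{u}_{p,\sigma}, \qquad C = e^{\gamma(1/p - 1/q)} .
\end{align*}

\emph{Step 3.} The elements considered in Step~2, together with $0$, are dense in the positive cone of $L^q$: take the averages $\frac1h\int_0^h T_t u\,dt$. By~\ref{f:scale}, their images are dense in the positive cone of $L^p$. Balls in $L^q$ are weakly compact, so $\norm{T_t u}_{q,\sigma} \le C\norm{u}_p$ for all positive $u \in L^p$. Thus $T_t$ defines a map $\Psi : L^p \to L^q$, which is completely positive by~\ref{f:scale} and~\ref{f:semigroup}. By Lemma~\ref{lem:kato},
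\begin{align*}
 \re\tr(w^*\Psi u) \le C\norm{w}_{q/(q-1)}\norm{u}_p
\end{align*}
for all $u$ and $w$, and~(ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gross}, part II]
We show that (ii) implies (i). Let $p = 2$, and for small $t > 0$ let $q$ give equality in the condition on $t$ in~(ii). Since $c(\frac12) = 1$, we have $\frac12 - \frac1q = \alpha t + o(t)$.

For a state $\rho$, write $T_t\rho^{1/2} = n_t\,\omega_t^{1/2}$, where $n_t > 0$ and $\omega_t$ is a state. Then $n_t \to 1$ and $\omega_t \to \rho$ in $L^1$ as $t \to 0^+$. By~(ii) and Lemma~\ref{lem:tangent},
\begin{align*}
 \gamma(\tfrac12 - \tfrac1q) \ge \log\norm{T_t\rho^{1/2}}_{q,\sigma} \ge \log n_t + (\tfrac12 - \tfrac1q)\ent{\omega_t} .
\end{align*}
By the Cauchy--Schwarz inequality, $\E_2^{(t)}(\rho^{1/2}) \ge (1 - n_t)/t$. Therefore,
\begin{align*}
 \E(\rho^{1/2}) \ge \liminf_{t \to 0^+}\frac{-\log n_t}{t} \ge \alpha(\ent\rho - \gamma) ,
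\end{align*}
where we used lower semicontinuity of the entropy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gross}, part III]
It remains to prove~\eqref{eq:decay}. The adjoint semigroup has the same form $\E$, so by~\ref{f:semigroup} condition~(ii) holds for $T_{t*}$. Fix $t > 0$ and a state $\rho$ with $\ent\rho < \infty$. For $p$ close to $1$, let $s = 1/p$ and $\eta = (1-s)/2$, and define the state
\begin{align*}
 \omega_s = m_s^{-1}\sigma^\eta\rho^s\sigma^\eta, \qquad m_s = \tr(\sigma^\eta\rho^s\sigma^\eta) .
\end{align*}
Lemma~\ref{lem:tangent} with $r = 1$ gives
\begin{align*}
 \log\norm{\omega_s}_{p,\sigma} = -\log m_s \le (1 - \tfrac1p)\ent\rho .
\end{align*}
Let $q$ give equality in the condition on $t$ in~(ii). By~\eqref{eq:renyi} and~(ii),
\begin{align}
\label{eq:step}
 (1 - \tfrac1q)\ent{T_{t*}\omega_s} \le (1 - \tfrac1p)\ent\rho .
\end{align}

Now let $p \to 1$. Since $c(s)/(1-s) \to \kappa$ as $s \to 1$, the ratio $(1 - \frac1p)/(1 - \frac1q)$ tends to $e^{-\kappa\alpha t}$. The element $\sigma^\eta\rho^{s/2} \in L^2$ has norm at most $1$. Its inner product with $\rho^{1/2}$ equals $\tr(\rho^{1-\eta}\sigma^\eta)$, which tends to $1$ by~\eqref{eq:petz}. Thus $\sigma^\eta\rho^{s/2} \to \rho^{1/2}$ in $L^2$, and consequently $\omega_s \to \rho$ in $L^1$. Lower semicontinuity of the entropy turns~\eqref{eq:step} into~\eqref{eq:decay}.
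\end{proof}

\section{Example: matrix algebras}
\label{sec:example}

Suppose that $\M$ is a matrix algebra. Then $T_t = e^{-tL}$, where $L$ has the Lindblad form
\begin{align*}
 La = A^*a + aA - \sum_j W_j^* a W_j, \qquad A + A^* = \sum_j W_j^*W_j .
\end{align*}
For a unitary $U$, expanding both sides shows that $U^*LU + (LU)^*U = \sum_j [W_j,U]^*[W_j,U]$.

If $u = v\rho^{1/p}$ is invertible, then $\Phi(z) = \E_{1/s}(u_z)$ extends to an entire function which is bounded in $\strip$. We have $\Phi(iy) = \tr(\rho_y U_y^* LU_y)$, with the unitary $U_y = \sigma^{-iy/2}v\rho^{iy}\sigma^{-iy/2}$. For a symmetric semigroup, \eqref{eq:poisson} therefore gives
\begin{align}
\label{eq:bd}
 \re\E_p(u) = \frac12\sum_j\int_\R \bigl\lVert [W_j, U_y]\,\rho_y^{1/2}\bigr\rVert_2^2\; Q_{1/p}(y)\,dy .
\end{align}
For a classical Markov chain, the integral can be evaluated by~\eqref{eq:fourier}, and one recovers the jump part of the Beurling--Deny formula of~\cite{gk}.

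We will need an upper bound for the entropy.

\begin{lemma}
\label{lem:hellinger}
If $\rho$ is a state and $d = \rho^{1/2} - \sigma^{1/2}$, then $\ent\rho \le \tr(d^2(3 - \log\sigma))$.
\end{lemma}

\begin{proof}
For $r > 0$ we have
\begin{align*}
 2r^2\log r - r^2 + 1 \le (3 + 2\log_+ r)(r-1)^2 .
\end{align*}
For $r \le 1$ this follows from $\log r \le r - 1$. For $r \ge 1$, write $r^2 = (r-1)^2 + (2r - 1)$ in the first term and apply the same inequality to $(2r-1)\log r$.

Let $f_i$ and $e_j$ be orthonormal eigenbases of $\rho$ and $\sigma$, with eigenvalues $\rho_i$ and $\sigma_j$. Taking $r^2 = \rho_i/\sigma_j \le 1/\sigma_j$, we get
\begin{align*}
 \ent\rho &= \sum_{i,j}\abs{\langle f_i,e_j\rangle}^2\Bigl(\rho_i\log\frac{\rho_i}{\sigma_j} - \rho_i + \sigma_j\Bigr) \\
 &\le \sum_{i,j}\abs{\langle f_i,e_j\rangle}^2(3 - \log\sigma_j)(\rho_i^{1/2} - \sigma_j^{1/2})^2 = \sum_j(3 - \log\sigma_j)\abs{de_j}^2 ,
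\end{align*}
as claimed.
\end{proof}

Suppose, for example, that $\E(u) \ge \lambda\norm{u}_2^2$ for all $u$ orthogonal to $\sigma^{1/2}$. Then $\E(\rho^{1/2}) \ge \frac\lambda2\norm{d}_2^2$, and Lemma~\ref{lem:hellinger} gives condition~(i) with $\gamma = 0$ and $\alpha = \lambda/(6 + 2\log\norm{\sigma^{-1}})$; a bound of this type is in~\cite{tpk}. By Theorem~\ref{thm:gross}, the relative entropy decays at rate $\kappa\alpha$, with no further assumption on the semigroup.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We construct semigroups for which the boundary values of $\re\Phi$ are approximately Dirac combs. Throughout, $s = 1/p$.

\emph{Step 1: the semigroups.} Fix an integer $n \ge 1$, numbers $R \ge 1$ and $\eps \in (0,1)$, and a sign $\theta \in \{1,-1\}$. Let $\delta = \pi/R$. We work on $\C e \oplus \C^{n+1}$, where $e$ is a unit vector and the coordinates in $\C^{n+1}$ are indexed by $j = 0,\ldots,n$. Define
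\begin{align*}
 \Lambda = \diag(e^{j\delta}), \qquad \sigma = Z^{-1}(1 \oplus \eps^2\Lambda^2), \qquad b_j = e^{j\delta/2}, \qquad b_j' = \theta^j b_j ,
\end{align*}
where $Z$ normalises the trace. Let $G_0$ be the real Toeplitz matrix with entries $g_{j-k}$, where
\begin{align*}
 g_0 = \frac12, \qquad g_m = \frac{e^{m\delta/2} - \theta^m e^{-m\delta/2}}{2\sinh m\delta} \quad (m \ne 0) .
\end{align*}
A direct calculation shows that for $r \in [0,1]$ and $m \ne 0$,
\begin{align}
\label{eq:chi}
 \chi_r(m) := g_m e^{(r - 1/2)m\delta} + g_{-m}e^{-(r - 1/2)m\delta} = \frac{\sinh(rm\delta) + \theta^m\sinh((1-r)m\delta)}{\sinh m\delta} ,
\end{align}
while $\chi_r(0) = 1$. In particular, $\chi_0(m) = \theta^m$ and $\chi_1(m) = 1$. These two identities say that
\begin{align}
\label{eq:lyapunov}
 G_0\Lambda + \Lambda G_0^* = b'b'^*, \qquad G_0^*\Lambda + \Lambda G_0 = bb^* .
\end{align}
Let
\begin{align*}
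 G = \tfrac12\eps^2\langle b,\Lambda b\rangle \oplus G_0, \qquad V_1 = \sqrt\eps\, b'e^*, \qquad V_2 = \sqrt\eps\, eb^* ,
\end{align*}
and define an operator on $L^2$ by
\begin{align*}
 L_2 u = Gu + uG^* - V_1uV_1^* - V_2uV_2^* .
\end{align*}
The maps $e^{-tL_2}$ are completely positive. By~\eqref{eq:lyapunov} and the equality $\langle b,\Lambda b\rangle = \langle b',\Lambda b'\rangle$, both $L_2$ and its adjoint annihilate $\sigma^{1/2}$. Thus $e^{-tL_2}$ is the action on $L^2$ of a quantum Markov semigroup $T_t$. If $\theta = 1$, then $G = G^*$ and $V_2 = V_1^*$, so that $T_t$ is symmetric. On $L^p$ we have $T_t = e^{-tL_p}$, where
\begin{align}
\label{eq:lp}
 L_p u = \sigma^w L_2(\sigma^{-w}u\sigma^{-w})\sigma^w, \qquad w = \tfrac{s}{2} - \tfrac14 .
\end{align}

\emph{Step 2: pure states.} Let $\rho = \xi\xi^*$ for a unit vector $\xi \in \R^{n+1}$. All positive powers of $\rho$ are equal to $\rho$. The terms with $V_1$ and $V_2$ do not contribute to $\tr(\rho L_p\rho)$, because $\xi$ is orthogonal to $e$. Hence
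\begin{align}
\label{eq:pure}
 E(s) := \E_p(\rho) = 2\langle\xi,\sigma^wG\sigma^{-w}\xi\rangle = \sum_{j,k}\xi_j\xi_k\chi_s(j-k) ,
\end{align}
which does not depend on $\eps$. Put $\mu(y) = \abs{\sum_j\xi_je^{ij\delta y}}^2$. This function has period $2R$ and mean value $1$. By~\eqref{eq:fourier} and~\eqref{eq:chi},
\begin{align}
\label{eq:comb}
 E(s) = \begin{cases}
 \int_\R\mu(y)Q_s(y)dy & \text{if } \theta = 1, \\[2pt]
 \int_\R\bigl(\mu(y)P_{1-s}(y) + \mu(y + R)P_s(y)\bigr)dy & \text{if } \theta = -1 .
 \end{cases}
\end{align}
We use the unit vectors $\xi^\pm$ with coordinates proportional to $(\pm1)^j\binom nj$. The corresponding functions $\mu$ are proportional to $\cos^{2n}(\delta y/2)$ and $\sin^{2n}(\delta y/2)$. Therefore, for a continuous, exponentially decaying function $f$,
\begin{align}
\label{eq:limit}
 \lim_{n \to \infty}\int_\R\mu(y)f(y)dy = 2R\sum_k f(kR) ,
\end{align}
where $k$ runs over the even integers for $\xi^+$, and over the odd integers for $\xi^-$.

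\emph{Step 3: proof of \textup{(a)}.} Let $n \to \infty$ and then $R \to \infty$. By~\eqref{eq:comb} and~\eqref{eq:limit}, the ratio $E(s)/E(\frac12) = \E_p(\rho)/\E(\rho\pow{p/2})$ has the following limits:
\begin{align*}
 \theta &= 1,\ \xi^- : & \lim_{y \to \infty}\frac{Q_s(y)}{Q_{1/2}(y)} &= \sin\pi s ; &
 \theta &= 1,\ \xi^+ : & \frac{Q_s(0)}{Q_{1/2}(0)} &= \frac{1}{\sin\pi s} ; \\
 \theta &= -1,\ \xi^+ : & \frac{P_{1-s}(0)}{P_{1/2}(0)} &= \tan\frac{\pi s}{2} ; &
 \theta &= -1,\ \xi^- : & \frac{P_s(0)}{P_{1/2}(0)} &= \cot\frac{\pi s}{2} .
\end{align*}
These are the four constants in Theorem~\ref{thm:main}. The forms depend continuously on $u$ and on the generator. We may therefore replace $\rho$ by a nearby positive definite matrix, and add to $L$ a small multiple of the symmetric generator $a \mapsto a - \tr(\sigma a)$, which makes the semigroup primitive. This proves~(a).

For a small example, take $\theta = 1$, $n = 2$ and $\xi^-$, so that the matrices are $4 \times 4$. As $R \to \infty$, $6\delta^{-4}E(s)$ tends to $\int y^4Q_s(y)dy$. By~\eqref{eq:fourier}, this equals $\tau(1 + \tau)$, where $\tau = s(1-s)$. Hence $E(s)/E(\frac12)$ tends to $\frac45(1 + \tau) \cdot 4\tau$, which is less than the constant $4\tau$ in~\eqref{eq:strong} unless $p = 2$.

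\emph{Step 4: the logarithmic Sobolev constant.} From now on $\theta = 1$. We fix $n$ and $R$, and we let $\eps \to 0$. Denote
\begin{align*}
 \beta = \frac{4R}{\cosh\pi R}, \qquad K = \log\frac{1}{\eps^2} ,
\end{align*}
and let $\Pi$ be the projection onto $\C^{n+1}$.

The function $Q_{1/2}(y) = 1/\cosh\pi y$ is convex on $[R/2,\infty)$, and it is at least $2Q_{1/2}(R)$ on $[0,R/2]$. Hence $Q_{1/2}(y) + Q_{1/2}(2R - y) \ge 2Q_{1/2}(R)$ for $y \in [0,2R]$. By~\eqref{eq:pure} and~\eqref{eq:comb}, $2\langle\xi,G_0\xi\rangle \ge \beta$ for every real unit vector $\xi$. Since $G_0$ is real and symmetric, $2G \ge \beta\Pi$.

Let $\omega$ be an arbitrary state and $d = \omega^{1/2} - \sigma^{1/2}$. We take $\eps$ so small that $\log Z \le 1$. Write $u'$ for the matrix $u$ with its $(e,e)$ entry $u_{ee}$ replaced by zero. Since $d$ is self-adjoint, $\norm{d'}_2^2 \le 2\norm{d\Pi}_2^2$. Both $\omega^{1/2}$ and $\sigma^{1/2}$ are unit vectors in $L^2$, so
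\begin{align*}
 \abs{d_{ee}}\bigl((\omega^{1/2})_{ee} + Z^{-1/2}\bigr) = \bigl|\norm{(\omega^{1/2})'}_2^2 - \norm{(\sigma^{1/2})'}_2^2\bigr| \le 2\norm{d'}_2 .
\end{align*}
It follows that $\abs{d_{ee}} \le 4\norm{d'}_2$, and so $\norm{d}_2^2 \le 34\norm{d\Pi}_2^2$. As $-\log\sigma \le 1 + K\Pi$, Lemma~\ref{lem:hellinger} gives
\begin{align*}
 \ent\omega \le K\norm{d\Pi}_2^2 + 4\norm{d}_2^2 \le (K + 136)\norm{d\Pi}_2^2 .
\end{align*}
On the other hand,
\begin{align*}
 \E(\omega^{1/2}) = \E(d) \ge 2\tr(d^2G) - 2\eps\abs{b}^2\norm{d}_2^2 \ge (\beta - 68\eps\abs{b}^2)\norm{d\Pi}_2^2 .
\end{align*}
Thus, for small $\eps$, condition~(i) holds with $\gamma = 0$ and
\begin{align*}
 \alpha = \frac{\beta - 68\eps\abs{b}^2}{K + 136} > 0 .
\end{align*}
By~\eqref{eq:decay}, the semigroup is primitive.

In the remaining steps $\xi = \xi^-$ and $\rho = \xi\xi^*$. We have $\ent\rho = -\tr(\rho\log\sigma) = K + O(1)$, and therefore
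\begin{align}
\label{eq:beta}
 \lim_{\eps \to 0}\alpha\ent\rho = \beta .
\end{align}

\emph{Step 5: proof of \textup{(b)}.} Consider $\rho$ as a unit vector of $L^p$, and let $\frac1q = \frac1p - 2\eta$, where $2\eta = c'\alpha t$. By Hölder's inequality,
\begin{align*}
 \norm{T_t\rho}_{q,\sigma} \ge \tr\bigl(\rho\,\sigma^{-\eta}(T_t\rho)\sigma^{-\eta}\bigr) = 1 + t\bigl(c'\alpha\ent\rho - E(s)\bigr) + O(t^2) .
\end{align*}
By~\eqref{eq:comb} and~\eqref{eq:limit}, $E(s)/\beta \to \sin\pi s$ as $n \to \infty$ and then $R \to \infty$. Since $c' > \sin\pi s$, we can choose $R$ and $n$ so that $E(s) < c'\beta$. By~\eqref{eq:beta}, the coefficient of $t$ is then positive for small $\eps$, and~(b) follows.

\emph{Step 6: proof of \textup{(c)}.} Let $H = \sigma^{1/4}G\sigma^{-1/4}$ and $\ell = \log\sigma$. On $\C^{n+1}$, all entries of $H + H^*$ are equal to $\chi_1 = 1$. Since $\sum_j\xi_j = 0$, we have $(H + H^*)\xi = 0$ and $V_2\sigma^{-1/4}\xi = 0$, and clearly $V_1\sigma^{-1/4}\xi = 0$. By symmetry, $T_{t*}$ is the action of $T_t$ on $L^1$, so~\eqref{eq:lp} with $s = 1$ gives
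\begin{align*}
 T_{t*}\rho = \rho - t(H\rho + \rho H^*) + O(t^2) .
\end{align*}
In particular, $\langle\xi,(T_{t*}\rho)\xi\rangle = 1 - O(t^2)$. The von Neumann entropy of $T_{t*}\rho$ is therefore $O(t^2\log\frac1t)$, and
\begin{align*}
 \ent{T_{t*}\rho} = \ent\rho + 2t\langle\xi,\ell H\xi\rangle + o(t) .
\end{align*}
Differentiating~\eqref{eq:pure} and using $H^*\xi = -H\xi$, we find that
\begin{align*}
 E'(1) = \langle\xi,(\ell H - H\ell)\xi\rangle = 2\langle\xi,\ell H\xi\rangle .
\end{align*}
Consequently, if~\eqref{eq:decay} holds for all symmetric primitive semigroups with some constant $\kappa'$ in place of $\kappa$, then $\kappa'\alpha\ent\rho \le -E'(1)$. By~\eqref{eq:beta}, $\kappa'\beta \le -E'(1)$.

We have $E(1) = 0$ and $\mu(y) = O(y^2)$ as $y \to 0$. By~\eqref{eq:comb} and dominated convergence,
\begin{align*}
 -E'(1) = \lim_{s \to 1^-}\frac{E(s)}{1 - s} = \int_\R\mu(y)\,\frac{\pi\cosh\pi y}{\sinh^2\pi y}\,dy .
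\end{align*}
As $n \to \infty$, $\mu(y)/y^2$ tends to zero uniformly in a neighbourhood of $0$, so~\eqref{eq:limit} applies to this integral. We conclude that
\begin{align*}
 \kappa' \le \frac{\cosh\pi R}{2}\sum_{k \text{ odd}}\frac{\pi\cosh\pi kR}{\sinh^2\pi kR} .
\end{align*}
The right-hand side tends to $\pi$ as $R \to \infty$, which proves~(c).
\end{proof}

\end{document}
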